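\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand*{\eqdef}{\coloneqq}
\newcommand*{\N}{\mathbb{N}}
\newcommand*{\E}{\mathop{\mathbb{E}}}
\newcommand*{\F}{\mathcal{F}}
\newcommand*{\A}{\mathcal{A}}
\newcommand*{\B}{\mathcal{B}}
\newcommand*{\sym}{\mathbin{\triangle}}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}

\title{Largest critically $t$-intersecting hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $k$-uniform hypergraph is \emph{$t$-critical} if every two edges share at least $t$ vertices, and no set of fewer than $k$ vertices shares at least $t$ vertices with every edge. Writing $d=k-t$, we show that the largest $t$-critical hypergraph has $\max\{d^d,\binom{k+d}{d}\}$ edges, up to a factor of $\exp(d^{1/2+o(1)})$, uniformly in $k$. We also find the optimal constant in a conjecture of Frankl. The complete hypergraph on $k+d$ vertices is the unique extremal example for $k\geq(1/e+o(1))d^2$, and the constant $1/e$ cannot be lowered.
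\end{abstract}

\section*{Introduction}
\paragraph{Motivation.}
Let $k>t\geq 1$ be integers, and put $d\eqdef k-t$. A family $\F$ of $k$-element sets, called edges, is \emph{$t$-intersecting} if $\abs{F\cap G}\geq t$ for all $F,G\in\F$. A \emph{$t$-transversal} of $\F$ is a set that has at least $t$ elements in common with every edge. A $t$-intersecting family is \emph{$t$-critical} if it has no $t$-transversal of size less than $k$. Such families are finite, and the problem is to find
\[
  m(k,t)\eqdef\max\{\abs{\F} : \F\text{ is $k$-uniform and $t$-critical}\}.
\]

Critical families are the obstacle to extending a $t$-intersecting family indefinitely. Indeed, if a maximal $t$-intersecting family of $k$-subsets of $\N$ has a $t$-transversal $T$ of size $k-1$, then it contains all the sets $T\cup\{x\}$ with $x\notin T$. Hence $m(k,t)$ is also the size of the largest \emph{finite} maximal $t$-intersecting family of $k$-subsets of~$\N$.

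The case $t=1$ is a problem of Erd\H{o}s and Lov\'asz \cite{EL}, who proved that $m(k,1)\leq k^k$. It is now known that
\begin{equation}\label{eq:tone}
  m(k,1)=k^k\exp\bigl(-k^{1/2+o(1)}\bigr).
\end{equation}
The upper bound here is due to Zakharov \cite{Z}, and the lower bound to Frankl, Wang, Yang and Zhang \cite{FWYZ}.

At the other extreme, when $t$ is close to $k$, the natural candidate is the complete $k$-uniform hypergraph on $k+d$ vertices. Frankl \cite{F} proved that it is the unique largest $t$-critical family for $k\geq d^4$. He conjectured that $k>cd^2$ suffices for some constant $c$, and Lu, Lu, Wang and Wu \cite{LLWW} confirmed this with $c=30$. These results leave open the size of $m(k,t)$ between the two extremes, as well as the point at which the complete hypergraph takes over. We answer both questions asymptotically.

\paragraph{Upper bounds on the size of a critical hypergraph.}
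Our first result applies to all $k$. Logarithms are natural, and implicit constants are absolute.

\begin{theorem}\label{thm:main}
For all large $d$ and all $k=t+d$ with $t\geq 1$,
\[
  m(k,t)\leq \max\left\{d^d,\binom{k+d}{d}\right\}\exp\bigl(O(\sqrt d\log d)\bigr).
\]
\end{theorem}

The two terms in the maximum cross near $k=d^2/e$. Slightly beyond that point we obtain the exact answer, with stability.

\begin{theorem}\label{thm:exact}
There is a constant $C$ such that the following holds for all large $d$. Suppose that $k\geq d^2/e+Cd^{3/2}\log d$, and that $\F$ is $k$-uniform and $t$-critical. Then either $\F$ spans at most $k+d$ vertices, or $\abs{\F}\leq 0.96\binom{k+d}{d}$. In particular,
\[
  m(k,t)=\binom{k+d}{d},
\]
and the complete hypergraph on $k+d$ vertices is the only extremal family.
\end{theorem}

The proofs rest on an idea that Bukh and Saatashvili \cite{BS} used for maximal sets of a given diameter in Hamming cubes. If such a set contains no ball of radius $1$, then every reference word is far from some member of the set. Averaging the distance between that member and a random one shows that certain letters are popular. We apply this with the reference word replaced by the set of vertices that lie in at least half of the edges. The outcome is that a large critical family can draw its entropy from omitting common vertices, or from including rare ones, but not from both. The first source gives $\binom{k+d}{d}$, and the second gives~$d^d$.

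\paragraph{Lower bounds on the size of a critical hypergraph.}
Two simple constructions show that the theorems above are nearly sharp.

\begin{proposition}\label{prop:constr}
We have $m(k,t)\geq\binom{k+d}{d}$ and $m(k,t)\geq m(d+1,1)$.
\end{proposition}
\begin{proof}
Any two $k$-subsets of a $(k+d)$-element set share at least $t$ elements. A set $T$ of size less than $k$ misses $d+1$ of the $k+d$ vertices, and an edge containing these vertices meets $T$ in fewer than $t$ elements. This proves the first bound.

For the second, let $\mathcal H$ be $(d+1)$-uniform and $1$-critical, and let $S$ be a set of $t-1$ new vertices. The family $\{S\cup H: H\in\mathcal H\}$ is $k$-uniform and $t$-intersecting. Suppose that $\abs{T}<k$, and put $j\eqdef\abs{S\setminus T}$. Then $\abs{T\setminus S}\leq d+j$. Every set of at most $d$ vertices is disjoint from some edge of $\mathcal H$, so $\abs{T\cap H}\leq j$ for some $H\in\mathcal H$. For this edge, $\abs{T\cap(S\cup H)}\leq t-1$.
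\end{proof}

\begin{corollary}\label{cor:sharp}
Fix $\varepsilon>0$, and let $d$ be large. Then, for all $k>d$,
\[
  \left\lvert\log m(k,t)-\max\left\{d\log d,\ \log\binom{k+d}{d}\right\}\right\rvert\leq d^{1/2+\varepsilon}.
\]
Moreover, $m(k,t)>\binom{k+d}{d}$ whenever $k\leq d^2/e-d^{3/2+\varepsilon}$.
\end{corollary}
\begin{proof}
By Proposition~\ref{prop:constr} and \eqref{eq:tone}, we have $m(k,t)\geq d^d\exp(-d^{1/2+\varepsilon})$. Together with Theorem~\ref{thm:main} and the bound $m(k,t)\geq\binom{k+d}{d}$, this gives the first assertion. In the range of the second assertion,
\[
  \binom{k+d}{d}\leq\left(\frac{e(k+d)}{d}\right)^d\leq d^d\exp\bigl(e-ed^{1/2+\varepsilon}\bigr)<m(k,t).\qedhere
\]
\end{proof}

So, for large $d$, the best constant in Frankl's conjecture is $1/e+o(1)$. The case $t=1$ of \eqref{eq:tone} shows that the exponent $1/2$ in the first assertion cannot be reduced. This corollary is the only place where we use \eqref{eq:tone}.

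\section{Far edges and a weak upper bound}\label{sec:basic}
From now on $\F$ is a $k$-uniform $t$-critical family. Being $t$-intersecting means that
\begin{equation}\label{eq:diam}
  \abs{G\setminus F}\leq d\qquad\text{for all }F,G\in\F.
\end{equation}
Criticality enters only through the next lemma, which plays the role of the far-point lemma in~\cite{BS}.

\begin{lemma}\label{lem:far}
For every finite set $T$ there is $G\in\F$ such that
\[
  \abs{G\setminus T}\geq\min\{d+1,\ k+d-\abs{T}\}.
\]
\end{lemma}
\begin{proof}
If $\abs{T}<k$, then $T$ is not a $t$-transversal, and so $\abs{G\setminus T}\geq d+1$ for some edge $G$. If $\abs{T}\geq k$, apply this to a $(k-1)$-element subset of $T$. Putting back the other $\abs{T}-k+1$ elements leaves $\abs{G\setminus T}\geq k+d-\abs{T}$.
\end{proof}

The following is a version of the branching argument of Erd\H{o}s and Lov\'asz~\cite{EL}.

\begin{lemma}\label{lem:branch}
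Let $K$ be a set and $b\geq1$ an integer such that $\abs{G\setminus K}\leq b$ for all $G\in\F$. Let $Y$ be a set of size $k-j$, where $j\geq0$. Then at most $\min\{b,d+1\}^j$ edges $F$ satisfy $F\cap K\subset Y\subset F$.
\end{lemma}
\begin{proof}
We use induction on $j$, the case $j=0$ being trivial. For $j\geq1$, Lemma~\ref{lem:far} gives an edge $G$ and a set $D\subset G\setminus Y$ of size $d+1$. By \eqref{eq:diam}, every edge $F$ meets $D$. If $F\cap K\subset Y$, then $F$ meets $D\setminus K$, which has at most $\min\{b,d+1\}$ elements. Apply the induction hypothesis to $Y\cup\{x\}$ for each $x\in D\setminus K$.
\end{proof}

Taking $K=\emptyset$ and $b=k$, we see that every set $Y$ lies in at most $(d+1)^{k-\abs{Y}}$ edges. In particular, $\F$ is finite. Pick $F\in\F$ uniformly at random, and define
\[
  p_x\eqdef\Pr[x\in F].
\]
Let $h(p)\eqdef-p\log p-(1-p)\log(1-p)$ be the binary entropy function.

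\begin{corollary}\label{cor:entropy}
For every set $R$ of vertices,
\[
  \log\abs{\F}\leq\sum_{x\in R}h(p_x)+\log(d+1)\sum_{x\notin R}p_x.
\]
\end{corollary}
\begin{proof}
The entropy of $F$ is $\log\abs{\F}$. By subadditivity, the entropy of $F\cap R$ is at most $\sum_{x\in R}h(p_x)$. Given $F\cap R=Y$, the edge $F$ takes at most $(d+1)^{k-\abs{Y}}$ values. So the conditional entropy of $F$ is at most $\log(d+1)\E\abs{F\setminus R}$, and the chain rule finishes the proof.
\end{proof}

\section{Sizes of critical hypergraphs: proof of Theorem~\ref{thm:main}}\label{sec:entropy}
\paragraph{Preliminaries.}
We assume throughout that $d$ is large. Put
\[
  \rho\eqdef\max\{d,k/d\},\qquad \lambda\eqdef\log\rho,\qquad \theta\eqdef\rho^{-3/4},\qquad N\eqdef k+2d,
\]
and
\[
  \Lambda\eqdef\max\{\log d,\ \log(eN/d)\}.
\]
Then $\lambda\leq\Lambda\leq\lambda+2$. Since $\rho\geq d$, we also have
\begin{equation}\label{eq:small}
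  \theta d\leq d^{1/4},\qquad \theta d\lambda\leq d^{1/4}\log d,\qquad d\lambda\rho^{-1/2}\leq\sqrt d\log d.
\end{equation}

Write $Q\eqdef\binom{k+d}{d}$. Stirling's formula gives $Q\geq k^d/d!\geq(ek/d)^d/(e\sqrt d)$. If $k\geq d^2/3$, then $d\log(N/k)\leq6$, and hence $d\log(eN/d)\leq\log Q+O(\log d)$. If $k<d^2/3$, then $\Lambda=\log d$. In both cases
\begin{equation}\label{eq:Lambda}
  d\Lambda\leq\max\{d\log d,\ \log Q\}+O(\log d).
\end{equation}

\paragraph{The majority set.}
Let $r_x\eqdef\min\{p_x,1-p_x\}$, and define
\[
  K\eqdef\{x:p_x\geq1/2\},\qquad M\eqdef\{x:r_x\geq\theta\}.
\]
Vertices outside $M$ lie either in almost all edges or in almost none. We measure the three kinds of vertices by
\[
  \alpha\eqdef\sum_{x\in K\setminus M}r_x,\qquad
  \beta\eqdef\sum_{x\notin K\cup M}r_x,\qquad
  \mu\eqdef\sum_{x\in M}r_x(1-r_x).
\]
As in \cite{BS}, we average \eqref{eq:diam} over two independent random edges. This gives $\sum_x r_x(1-r_x)\leq d$, from which it follows that
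\begin{equation}\label{eq:budget}
  \alpha+\beta+\mu\leq\frac{d}{1-\theta}\leq d+2\theta d
  \qquad\text{and}\qquad \sum_x r_x\leq2d.
\end{equation}
Let $\alpha^*\eqdef\sum_{x\in K}r_x$ and $\beta^*\eqdef\sum_{x\notin K}r_x$. Then $\alpha\leq\alpha^*\leq\alpha+2\mu$ and $\beta\leq\beta^*$. Since $\sum_xp_x=k$, we have
\begin{equation}\label{eq:sizeK}
  \abs{K}=k+\alpha^*-\beta^*\leq N.
\end{equation}

\begin{lemma}\label{lem:entropy}
Let
\[
  \mathcal L\eqdef\sum_{x\in M}r_x(1-r_x)\bigl(\log(\rho r_x)-3\bigr).
\]
Every term of this sum is nonnegative, $\mathcal L\geq\mu\lambda/5$, and
\begin{equation}\label{eq:entropy}
  \log\abs{\F}\leq\alpha\log\frac{eN}{\alpha}+(\beta+\mu)\lambda-\mathcal L+2.
\end{equation}
\end{lemma}
Here the first term is understood to be $0$ if $\alpha=0$.
\begin{proof}
For $x\in M$ we have $\log(\rho r_x)-3\geq\lambda/4-3\geq\lambda/5$, which gives the first two claims.

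Apply Corollary~\ref{cor:entropy} with $R=K\cup M$. The inequality $h(r)\leq r\log(e/r)$, concavity and \eqref{eq:sizeK} show that $K\setminus M$ contributes at most $\alpha\log(eN/\alpha)$. For $0<r\leq1/2$,
\[
  \frac{h(r)}{r(1-r)}=\log\frac1r+\frac{r\log(1/r)}{1-r}+\frac1r\log\frac1{1-r}\leq\log\frac1r+3,
\]
so $M$ contributes at most $\mu\lambda-\mathcal L$. The remaining vertices contribute $\beta\log(d+1)\leq\beta\lambda+2$.
\end{proof}

\paragraph{Averaging against a far edge.}
For an edge $G$, let
\[
  \gamma(G)\eqdef\sum_{x\in G\sym K}r_x.
\]
The last assertion of the next lemma is the heart of the proof.

\begin{lemma}\label{lem:average}
Every edge $G$ satisfies $\abs{G\sym K}\leq4d$, as well as
\begin{equation}\label{eq:outside}
  \gamma(G)\leq4\theta d+2\mu\qquad\text{and}\qquad\abs{G\setminus K}\leq d-\alpha^*+\gamma(G).
\end{equation}
Furthermore, some edge $G$ satisfies $\min\{\alpha,\beta\}\leq\gamma(G)$.
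\end{lemma}
\begin{proof}
By the triangle inequality, \eqref{eq:diam} and \eqref{eq:budget},
\[
  \abs{G\sym K}\leq\E\abs{G\sym F}+\E\abs{F\sym K}\leq2d+\sum_xr_x\leq4d.
\]
So the vertices outside $M$ contribute at most $4\theta d$ to $\gamma(G)$. Those in $M$ contribute at most $2\mu$. Next, averaging \eqref{eq:diam} over $F$ gives
\[
  d\geq\sum_{x\in G}(1-p_x)=\sum_{x\in G\cap K}r_x+\sum_{x\in G\setminus K}(1-r_x)=\alpha^*+\abs{G\setminus K}-\gamma(G).
\]
This proves \eqref{eq:outside}.

Now let $G$ be the edge provided by Lemma~\ref{lem:far} for $T=K$. By \eqref{eq:sizeK},
\[
  \abs{G\setminus K}\geq\min\{d+1,\ d-\alpha^*+\beta^*\}\geq d-\alpha^*+\min\{\alpha^*,\beta^*\}.
\]
Comparing with \eqref{eq:outside}, we obtain $\gamma(G)\geq\min\{\alpha^*,\beta^*\}\geq\min\{\alpha,\beta\}$.
\end{proof}

\begin{proposition}\label{prop:dichotomy}
At least one of the following two inequalities holds:
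\begin{align}
  \log\abs{\F}&\leq d\lambda+O(\sqrt d\log d),\label{eq:caseA}\\
  \log\abs{\F}&\leq d\Lambda-(d-\alpha)\lambda/20+O(d^{1/4}\log d).\label{eq:caseB}
\end{align}
\end{proposition}
\begin{proof}
Fix an edge $G$ with $\min\{\alpha,\beta\}\leq\gamma(G)$.\smallskip

Suppose first that $\alpha\leq\gamma(G)$. Put $L\eqdef\lambda/2-2$ and $z\eqdef de^{-L}$, so that $z\leq e^2\sqrt d$. We have $\log(N/d)\leq\lambda+2/\rho$ and $\alpha\log(ez/\alpha)\leq z$. Therefore
\[
  \alpha\log\frac{eN}{\alpha}=\alpha\log\frac Nd+\alpha\log\frac{ez}{\alpha}+\alpha L\leq\alpha\lambda+4+z+\gamma(G)L.
\]
Substituting this into \eqref{eq:entropy}, and using \eqref{eq:budget} and \eqref{eq:small}, yields
\begin{equation}\label{eq:caseAmid}
  \log\abs{\F}\leq d\lambda+\gamma(G)L-\mathcal L+O(\sqrt d).
\end{equation}

Let $r_0\eqdef e^2\rho^{-1/2}$, and note that $\theta<r_0<1/2$. The function
\[
  \varphi(r)\eqdef(1-r)\bigl(\log(\rho r)-3\bigr)
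\]
is concave, since $\varphi''(r)=-1/r-1/r^2$. Both $\varphi(r_0)=(1-r_0)(\lambda/2-1)$ and $\varphi(1/2)=(\lambda-3-\log2)/2$ are at least $L$. Hence $\varphi\geq L$ on $[r_0,1/2]$. So, if $x\in G\sym K$ and $r_x\geq r_0$, then the term $r_xL$ of $\gamma(G)L$ is at most the term $r_x\varphi(r_x)$ of $\mathcal L$. The other elements of $G\sym K$ contribute at most $4dr_0L$ to $\gamma(G)L$, which is $O(\sqrt d\log d)$ by \eqref{eq:small}. Thus \eqref{eq:caseAmid} implies \eqref{eq:caseA}.\smallskip

Suppose next that $\beta\leq\gamma(G)$. Put $\delta\eqdef d-\alpha$. By \eqref{eq:budget} we have $\beta+\mu\leq\delta+2\theta d$, and in particular $\delta\geq-2\theta d$. By \eqref{eq:outside} we have $\beta+\mu\leq4\theta d+3\mu$. Since $\mathcal L\geq\mu\lambda/5$, it follows that
\[
  (\beta+\mu)\lambda-\mathcal L\leq\tfrac{14}{15}(\beta+\mu)\lambda+\tfrac4{15}\theta d\lambda\leq\tfrac{14}{15}\delta\lambda+3\theta d\lambda.
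\]
Also,
\[
  \alpha\log\frac{eN}{\alpha}=\alpha\log\frac{eN}{d}+\alpha\log\frac d\alpha\leq(d-\delta)\Lambda+\delta.
\]
Hence \eqref{eq:entropy} gives
\[
  \log\abs{\F}\leq d\Lambda-\bigl(\Lambda-1-\tfrac{14}{15}\lambda\bigr)\delta+3\theta d\lambda+2.
\]
The coefficient $\Lambda-1-\frac{14}{15}\lambda$ lies between $\lambda/20$ and $\lambda$. As $\delta\geq-2\theta d$, replacing it by $\lambda/20$ costs at most $2\theta d\lambda$. In view of \eqref{eq:small}, this proves \eqref{eq:caseB}.
\end{proof}

Because $\lambda\leq\Lambda$ and $d-\alpha\geq-2\theta d$, either inequality in Proposition~\ref{prop:dichotomy} implies that $\log\abs{\F}\leq d\Lambda+O(\sqrt d\log d)$. Theorem~\ref{thm:main} now follows from \eqref{eq:Lambda}.

\section{The exact result: proof of Theorem~\ref{thm:exact}}\label{sec:exact}
\paragraph{Preliminaries.}
We need two intersection theorems. In both of them $n>a>u\geq1$.

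\begin{lemma}[Tokushige \cite{T}]\label{lem:cross}
Suppose that $a/n<1-2^{-1/u}$. Let $\A$ and $\B$ be families of $a$-subsets of an $n$-element set such that $\abs{A\cap B}\geq u$ for all $A\in\A$ and $B\in\B$. Then $\abs{\A}\abs{\B}\leq\binom{n-u}{a-u}^2$.
\end{lemma}
Since $1-2^{-1/u}\geq1/(2u)$, the hypothesis holds whenever $n>2ua$. The case $\A=\B$ bounds the size of a $u$-intersecting family by $\binom{n-u}{a-u}$.

\begin{lemma}[Ahlswede and Khachatrian \cite{AK}]\label{lem:AK}
Suppose that $n>(u+1)(a-u+1)$. Let $\A$ be a $u$-intersecting family of $a$-subsets of an $n$-element set, and suppose that fewer than $u$ elements are common to all its members. Then
\[
  \abs{\A}\leq\max\left\{(u+2)\binom{n-u-1}{a-u-1},\ \ \binom{n-u}{a-u}-\binom{n-a-1}{a-u}+u\right\}.
\]
\end{lemma}

We keep the notation of Section~\ref{sec:entropy}. Assume that $k\geq d^2/e+Cd^{3/2}\log d$ and that $\abs{\F}>0.96\,Q$. We must show that $\F$ spans at most $k+d$ vertices. We will repeatedly use the estimate
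\begin{equation}\label{eq:ratio}
  \binom{k+d-i}{d-i}\leq(d/k)^iQ\qquad\text{for }0\leq i\leq d.
\end{equation}

\paragraph{All edges are close to the majority set.}
In the present range $\Lambda=\log(eN/d)$, and so the computation preceding \eqref{eq:Lambda} gives
\begin{equation}\label{eq:large}
  \log\abs{\F}\geq d\Lambda-O(\log d).
\end{equation}
Moreover, for $d$ large in terms of $C$,
\[
  d(\Lambda-\lambda)\geq d\min\{1,\ \log(ek/d^2)\}\geq C\sqrt d\log d.
\]
We choose the absolute constant $C$ so large that \eqref{eq:large} rules out \eqref{eq:caseA}. Then \eqref{eq:caseB} holds. Comparing it with \eqref{eq:large}, and recalling that $\lambda\geq\log d$, we obtain $d-\alpha\leq O(d^{1/4})$. By \eqref{eq:budget} it follows that $\mu=O(d^{1/4})$.

Now \eqref{eq:outside} shows that there is an integer $b$ with $1\leq b=O(d^{1/4})$ such that
\begin{equation}\label{eq:b}
  \abs{G\setminus K}\leq b\qquad\text{for all }G\in\F.
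\end{equation}
Similarly, \eqref{eq:sizeK} gives $\abs{K}\leq k+\alpha+2\mu\leq k+d+O(d^{1/4})$. Adding vertices to $K$ preserves \eqref{eq:b}, so we may assume that
\[
  \abs{K}=k+d+s,\qquad\text{where }0\leq s=O(d^{1/4}).
\]

\paragraph{Few edges leave a slightly larger set.}
The next lemma reduces the problem to a ground set on which Lemma~\ref{lem:AK} applies.

\begin{lemma}\label{lem:absorb}
There is a set $K'\supset K$ with $\abs{K'}\leq k+d+O(\sqrt d)$ that contains all but $O(d^{-1/4}Q)$ edges of $\F$.
\end{lemma}
\begin{proof}
Fix $j$ with $1\leq j\leq b$, and consider the edges $F$ with $\abs{F\setminus K}=j$. We write such an edge as a pair $(A,B)$, where $A\eqdef K\setminus F$ and $B\eqdef F\setminus K$. Note that $\abs{A}=d+s+j$. For two such edges, \eqref{eq:diam} becomes
\begin{equation}\label{eq:pairs}
  \abs{A\setminus A'}+\abs{B\setminus B'}\leq d.
\end{equation}
Let $\A$ be the family of the sets $A$ that occur. Define the \emph{defect} of $A\in\A$ to be
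\[
  \min\Bigl\{b,\ d-\max_{A'\in\A}\abs{A\setminus A'}\Bigr\}.
\]
Below, Lemma~\ref{lem:cross} is used with $n=\abs{K}\geq d^2/e$, $a=d+s+j\leq2d$ and $u\leq s+2b$, so its hypothesis is satisfied.\smallskip

Consider the sets of defect $i\geq1$. Any two of them share at least $s+j+i$ elements. By Lemma~\ref{lem:cross} and \eqref{eq:ratio}, their number is at most
\[
  \binom{k+d-j-i}{d-i}\leq(d/k)^iQ.
\]
We claim that each such set $A$ occurs in at most $b^{2i}$ edges. Choose an edge $(A',B')$ for which $\abs{A\setminus A'}$ is largest. Every edge $(A,B)$ then satisfies $\abs{B\setminus B'}\leq i$. For $i<b$ this follows from \eqref{eq:pairs}, and for $i=b$ it is trivial. So $B$ contains a subset $B''\subset B'$ of size $\max\{j-i,0\}$. There are at most $b^i$ choices for $B''$. For each of them, Lemma~\ref{lem:branch} with $Y=(K\setminus A)\cup B''$ leaves at most $b^i$ edges. This proves the claim.

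Since $b^2d/k=O(d^{-1/2})$, the number of edges with positive defect is at most
\[
  \sum_{i\geq1}(b^2d/k)^iQ\leq2(b^2d/k)Q.
\]

Now consider a set $A$ of defect $0$. There is an edge $(A',B')$ with $\abs{A\setminus A'}=d$, and \eqref{eq:pairs} forces $B=B'$ for every edge $(A,B)$. Thus $A$ occurs in exactly one edge. Partition the sets of defect $0$ into classes according to the value of $B$. By \eqref{eq:pairs}, sets from different classes share at least $s+j+1$ elements. Put $Z\eqdef(d/k)Q$. By Lemma~\ref{lem:cross} and \eqref{eq:ratio}, however the classes are split into two groups, one of the groups contains at most $Z$ sets.

It follows that all classes except a largest one contain at most $3Z$ sets in total. Indeed, if the largest class has more than $Z$ sets, then the others together have at most $Z$. Otherwise, collect classes one at a time until more than $Z$ sets have been collected or no classes remain. At most $2Z$ sets are collected, and at most $Z$ are left.

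Let $B_j$ be the value of $B$ on the largest class, or $\emptyset$ if there are no classes. We have shown that all but at most $5(b^2d/k)Q$ of the edges with $\abs{F\setminus K}=j$ lie in $K\cup B_j$. The set $K'\eqdef K\cup B_1\cup\dotsb\cup B_b$ has at most $k+d+s+b^2$ elements. By \eqref{eq:b}, it contains all but $5(b^3d/k)Q=O(d^{-1/4}Q)$ edges.
\end{proof}

\paragraph{Completing the proof.}
Let $\F'$ consist of the edges that are contained in $K'$. Write $\abs{K'}=k+d+u$, so that $0\leq u=O(\sqrt d)$. Suppose, for a contradiction, that $\F$ spans more than $k+d$ vertices. We claim that
\begin{equation}\label{eq:HM}
  \abs{\F'}\leq Q-\binom{k-1}{d}+O(d^{-1/2}Q).
\end{equation}

Suppose first that all edges of $\F'$ lie in a set $W$ of size $k+d$. Some edge $G\in\F$ is not contained in $W$, and so there is a set $D\subset W\setminus G$ of size $d+1$. By \eqref{eq:diam}, no edge contains $D$. Exactly $\binom{k-1}{d}$ of the $k$-subsets of $W$ contain $D$, which gives \eqref{eq:HM}.

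Suppose next that there is no such $W$. Then $u\geq1$. The sets $K'\setminus F$ with $F\in\F'$ have size $d+u$, and by \eqref{eq:diam} they form a $u$-intersecting family. Fewer than $u$ elements are common to all of them. Since $k>(u+1)(d+1)$, Lemma~\ref{lem:AK} applies and yields
\[
  \abs{\F'}\leq\max\left\{(u+2)\binom{k+d-1}{d-1},\ \ Q-\binom{k-1}{d}+u\right\}.
\]
The first term is $O(d^{-1/2}Q)$ by \eqref{eq:ratio}, so \eqref{eq:HM} holds again.

Finally, because $k\geq d^2/e$ and $d$ is large,
\[
  \binom{k-1}{d}\Big/Q=\prod_{i=0}^{d-1}\left(1-\frac{d+1}{k+d-i}\right)\geq\left(1-\frac{d+1}{k}\right)^d\geq e^{-3}.
\]
Combining this with \eqref{eq:HM} and Lemma~\ref{lem:absorb}, we obtain
\[
  \abs{\F}\leq\bigl(1-e^{-3}+O(d^{-1/4})\bigr)Q<0.96\,Q,
\]
contrary to our assumption. Hence $\F$ spans at most $k+d$ vertices. The last sentence of Theorem~\ref{thm:exact} follows from this and Proposition~\ref{prop:constr}.\smallskip

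\textsc{Remark.} We have not determined $m(k,t)$ exactly below the threshold, a range that includes the original problem of Erd\H{o}s and Lov\'asz. In particular, we do not know whether $m(k,t)=\max\{m(d+1,1),\binom{k+d}{d}\}$ for all large $d$. Our arguments also need $d$ to be large, so for small $d$ they do not improve on \cite{F,LLWW}.

\end{document}
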